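\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Xp}{\boldsymbol{X}}
\newcommand{\Yp}{\boldsymbol{Y}}
\newcommand{\weakly}{\;\stackrel{\cal D}{\longrightarrow}\;}
\newcommand{\RL}{{\mathbb R}}
\newcommand{\EX}{{\mathbb E}}
\newcommand{\CE}{{\sf E}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\VAR}{{\rm Var}}
\newcommand{\clI}{{\cal I}}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the Limit Theorems for the\\
Plug-in Estimator of Directed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite-alphabet Markov chain $\{(X_n,Y_n)\}$, Kontoyiannis and
Skoularidou showed that the plug-in estimator of the directed information
rate is asymptotically Gaussian when $\{X_n\}$ causally influences
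$\{Y_n\}$, and asymptotically $\chi^2$ when it does not. Their proof of the
second limit rests on Billingsley's general theory of likelihood ratio
tests for Markov chains. Here both limits are derived, in a self-contained
way, from one second-order expansion. In the absence of causal influence the
quadratic term is the squared length of an orthogonal projection, and every
function in the range of that projection generates martingale differences.
No likelihood theory or parametrization is used, and no covariance matrix is
computed. The same proof covers chains with forbidden transitions and gives
their degrees of freedom explicitly.
\end{abstract}

\section{Introduction}

{\bf Hypothesis testing and conditional mutual information.}
Given $n$ independent copies of a finite-valued triple $(U,W,Y)$, the
standard way to test whether $U$ and $Y$ are independent given $W$ is to
compute the empirical value of $I(U;Y|W)$. Under the null hypothesis, $2n$
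times this value has a $\chi^2$ limit, by Wilks' theorem~\cite{wilks}.

\bigskip

\noindent
{\bf Estimating directed information and causality testing.}
The same statistic arises for two time series $\Xp=\{X_n\}$ and
$\Yp=\{Y_n\}$. When they are jointly Markov with memory $k$, the question of
whether $\Xp$ causally influences $\Yp$ concerns the overlapping, and hence
dependent, triples
$$(U_i,W_i,Y_i)=(X_{i-k}^i,\,Y_{i-k}^{i-1},\,Y_i).$$
Their empirical conditional mutual information is the plug-in estimator of
Massey's directed information rate~\cite{massey}. The main theorem of
Kontoyiannis and Skoularidou~\cite{KS} says that its error is Gaussian and of
order $1/\sqrt n$ if the underlying conditional mutual information is
positive, and $\chi^2$ and of order $1/n$ if it is zero.

\bigskip

\noindent
{\bf Main results.}
We give a short proof of this theorem in both of the forms stated
in~\cite{KS}; see Theorems~\ref{thm:Y} and~\ref{thm:main}. Let $P$ be the
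stationary law of a triple, and write the empirical law as $P(1+h)$. The
quadratic term in the expansion of the estimator is
$\frac12\langle h,\Pi h\rangle$, where
$$\Pi=\Id-\CE_{UW}-\CE_{WY}+\CE_W$$
is an alternating sum of conditional expectations in $L^2(P)$. Under the
null hypothesis the linear term vanishes and $\Pi$ factors as
$(\Id-\CE_{UW})(\Id-\CE_{WY})$. This factorization does two things. It makes
$\Pi$ an orthogonal projection, whose trace gives the degrees of freedom.
It also shows that every function in the range of $\Pi$ has mean zero given
$(U,W)$, and so has mean zero given the whole past. The dependence between
the triples therefore has no effect on that range, and $\sqrt n\,\Pi h$ is
asymptotically a standard Gaussian vector.

Section~\ref{s:cmi} states the expansion and the scalar central limit theorem
that we need, and Section~\ref{s:di} states the theorems. The Appendix
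contains the proofs, including that of the central limit theorem. We take for
granted only textbook facts about weak convergence (L\'evy's continuity
theorem, the Cram\'er--Wold device, and the Slutsky and continuous mapping
theorems), and the existence of and convergence to the stationary law of a
finite ergodic chain.

\bigskip

\noindent
{\bf Earlier work.}
In~\cite{KS} the two limits have separate proofs. For the Gaussian limit, the
estimator is written as a sample average plus a signed sum of four relative
entropies, and these are discarded using the law of the iterated logarithm.
For the $\chi^2$ limit, the estimator is identified with a likelihood ratio by
solving two maximization problems, both hypotheses are parametrized, a rank
condition on the Jacobian of the embedding is checked, and Billingsley's
version of Wilks' theorem~\cite[Theorem~6.1]{billingsley-book} is invoked.
The extensions to networks~\cite{molavipour} and to confounded time
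series~\cite{theocharous} also go through the likelihood ratio, as do the
earlier treatments in~\cite{gourieroux,barnett}. Our starting
identity~(\ref{eq:four}) is the one used in~\cite{KS} for the Gaussian limit.
We keep its four relative entropies, and they yield the $\chi^2$ limit
directly.

\bigskip

\noindent
{\bf Different approaches.}
The classical route to $\chi^2$ tests for Markov chains first finds the joint
law, exact or asymptotic, of the transition counts, and then appeals to the
theory of contingency tables~\cite{anderson,goodman,billingsley-survey}.
Another route is the second-order delta method, which studies the product of
a Hessian and a covariance matrix. It is applied to information functionals
of independent samples in~\cite{kubkowski,marinescu}, and general expansions
for functionals of an estimated transition matrix are developed
in~\cite{gavrilopoulos}. Our argument is also a second-order expansion, but it
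needs the asymptotic variance only on the range of $\Pi$, where it is simply
the squared norm.

The individual tools are classical. Orthogonal decompositions of $\chi^2$
statistics are treated at length in~\cite{lancaster,haberman}. The central
limit theorem is proved by the method of Gordin and Lif\v{s}ic~\cite{gordin},
followed by the usual conditional characteristic function argument for
martingales, as in~\cite[Chapter~VIII]{jacod}. What is offered here is the
short path through them to the theorem of~\cite{KS}.

\section{Conditional mutual information}
\label{s:cmi}

\subsection{Preliminaries}

Logarithms are natural, $0\log0=0$, $D(\cdot\|\cdot)$ is relative entropy, and
$X_i^j=(X_i,\ldots,X_j)$. Let $P$ be the probability mass function of a
finite-valued triple $(U,W,Y)$, and let $\Omega$ be its support. For a
probability mass function $R$ on $\Omega$, write $R_{UW},R_{WY},R_W$ for its
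marginals, $Rg=\sum_zR(z)g(z)$ for the mean of $g:\Omega\to\RL$, and $\clI(R)$
for the value of $I(U;Y|W)$ under $R$. Then $\clI(P)=Pf$, where
\begin{equation}
f(u,w,y)=\log\frac{P(u,w,y)\,P_W(w)}{P_{UW}(u,w)\,P_{WY}(w,y)}
=\log\frac{P_{UY|W}(u,y|w)}{P_{U|W}(u|w)\,P_{Y|W}(y|w)}.
\label{eq:f}
\end{equation}

The real functions on $\Omega$ form a Euclidean space with inner product
$\langle g,h\rangle=P(gh)$ and norm $\|\cdot\|$. For a group $C$ of
coordinates, let $\CE_C$ be conditional expectation given $C$ under $P$. It is
the orthogonal projection onto the functions of $C$. Put
$$\Pi=\Id-\CE_{UW}-\CE_{WY}+\CE_W.$$
Finally, for each $w$ with $P_W(w)>0$, let $m_w$ and $\ell_w$ be the sizes of
the supports of $P_{U|W}(\cdot|w)$ and $P_{Y|W}(\cdot|w)$.

\subsection{An expansion and a central limit theorem}

The first proposition is deterministic; it is proved in
Appendix~\ref{app:expand}.

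\begin{proposition}
\label{prop:expand}
\mbox{}
\begin{itemize}
\item[$(i)$] For every probability mass function $R=P(1+h)$ on $\Omega$,
$$\clI(R)=Rf+\tfrac12\langle h,\Pi h\rangle+O(\|h\|^3),$$
with an implied constant that depends only on $P$.
\item[$(ii)$] If $\clI(P)=0$, then $f=0$, $\CE_{UW}\Pi=0$, and $\Pi$ is an
orthogonal projection of rank
\begin{equation}
d=\sum_{w:P_W(w)>0}(m_w-1)(\ell_w-1).
\label{eq:d}
\end{equation}
\end{itemize}
\end{proposition}

The second is the classical central limit theorem for finite chains; a proof
is included in Appendix~\ref{app:clt}. Throughout, $N(0,0)$ and $\chi^2(0)$
denote the point mass at zero.

\begin{proposition}
\label{prop:clt}
Let $\{Z_i\,;\,i\geq1\}$ be an irreducible Markov chain on a finite set
$\Omega$, with any initial law, with stationary law $P$, and with transition
operator $Tg(z)=\EX[g(Z_{i+1})|Z_i=z]$. For $g:\Omega\to\RL$ put
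$S_n(g)=\sum_{i=1}^n[g(Z_i)-Pg]$. Then $\EX[S_n(g)^2]=O(n)$, the limit
$\sigma^2(g)=\lim_n\frac1n\VAR\,S_n(g)$ exists and is finite, and
$$S_n(g)/\sqrt n\weakly N(0,\sigma^2(g)).$$
If $Tg=0$, then $\sigma^2(g)=\|g\|^2$.
\end{proposition}

\section{Directed information}
\label{s:di}

\subsection{The directed information rate of Markov chains}

In this section $\{(X_n,Y_n)\,;\,n\geq-k+1\}$ is a Markov chain of memory
$k\geq1$ on $A\times B$, where $|A|=m$ and $|B|=\ell$ are finite. Its
transition matrix $Q$ has positive entries, and its initial distribution is
arbitrary. The blocks
$$Z_i=(U_i,W_i,Y_i)=(X_{i-k}^i,Y_{i-k}^{i-1},Y_i),\qquad i\geq1,$$
form a first-order chain on $\Omega=A^{k+1}\times B^k\times B$. This chain is
irreducible and aperiodic, since any block leads to any other in $k+1$ steps.
From now on $P$ is its stationary law. In terms of the stationary version
$\{(\bar X_n,\bar Y_n)\}$ of the pair process,
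$$I^{(k)}:=\clI(P)=I(\bar Y_0;\bar X_{-k}^0|\bar Y_{-k}^{-1}).$$
As in~\cite{KS}, absence of causal influence from $\Xp$ to $\Yp$ refers to the
conditional independence expressed by $I^{(k)}=0$.

The {\em directed information rate} is
$$I(\Xp\to\Yp)=\lim_{n\to\infty}\frac1n\sum_{i=1}^n
\big[H(Y_i|Y_1^{i-1})-H(Y_i|Y_1^{i-1},X_1^i)\big].$$
The following known fact connects the two quantities. It is reproved in
Appendix~\ref{app:rate}.

\begin{proposition}
\label{prop:rate}
If $\Yp$ is itself Markov with memory at most $k$, then $I(\Xp\to\Yp)$ exists
and equals $I^{(k)}$.
\end{proposition}

\subsection{The plug-in estimator of directed information rate}

Let $\hat P_n$ be the empirical distribution of $Z_1,\ldots,Z_n$. The
{\em plug-in estimator} is
$$\hat I_n^{(k)}(\Xp\to\Yp)=\clI(\hat P_n).$$
The next two statements are Theorems~3.2 and~3.3 of~\cite{KS}, in the
numbering of the arXiv version.

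\begin{theorem}
\label{thm:Y}
In the above setting, suppose that $\Yp$ is also Markov with memory $k$.
\begin{itemize}
\item[$(i)$] If $I(\Xp\to\Yp)>0$, then, as $n\to\infty$,
$$\sqrt n\big[\hat I_n^{(k)}(\Xp\to\Yp)-I(\Xp\to\Yp)\big]\weakly N(0,\sigma^2).$$
Here, with $f$ as in~(\ref{eq:f}), $\sigma^2$ is the finite limit
\begin{equation}
\sigma^2=\lim_{n\to\infty}\frac1n\VAR\Big[\sum_{i=1}^n
f(X_{i-k}^i,Y_{i-k}^{i-1},Y_i)\Big],
\label{eq:var}
\end{equation}
whose existence is part of the assertion.
\item[$(ii)$] If $I(\Xp\to\Yp)=0$, then, as $n\to\infty$,
\begin{equation}
2n\hat I_n^{(k)}(\Xp\to\Yp)\weakly\chi^2\big(\ell^k(m^{k+1}-1)(\ell-1)\big).
\label{eq:chi}
\end{equation}
\end{itemize}
\end{theorem}

By Proposition~\ref{prop:rate}, this is a special case of the next theorem,
which is proved in Appendix~\ref{app:main}.

\begin{theorem}
\label{thm:main}
Let $\{(X_n,Y_n)\}$ be a Markov chain of memory $k\geq1$ on $A\times B$, with
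positive transition probabilities and any initial distribution. No assumption
is made on $\Yp$.
\begin{itemize}
\item[$(i)$] If $I^{(k)}>0$, then the limit~(\ref{eq:var}) exists and is
finite, and
$$\sqrt n\big[\hat I_n^{(k)}(\Xp\to\Yp)-I^{(k)}\big]\weakly N(0,\sigma^2).$$
\item[$(ii)$] If $I^{(k)}=0$, then~(\ref{eq:chi}) holds.
\end{itemize}
\end{theorem}

\noindent
{\bf Remarks.}
\begin{enumerate}
\item
It is noted in~\cite{KS} that positivity of $Q$ can be weakened. In our proof
it serves only to make $\{Z_i\}$ irreducible and to evaluate~(\ref{eq:d}).
Suppose merely that the chain of $k$-blocks is irreducible on a set of states
that carries the initial distribution. The $Z_i$ are its transitions, so they
form an irreducible chain on the support of $P$. Theorem~\ref{thm:main} then
holds with the same proof, with the degrees of freedom in~$(ii)$ given
by~(\ref{eq:d}).

\item
The proof applies to any splitting of a $(k+1)$-block into $(U,W,Y)$ such that
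$(U,W)$ determines the first $k$ entries of the block. Adding to $W$ the
$k+1$ values of a third process with alphabet size $t$ gives the
$\ell^kt^{k+1}(m^{k+1}-1)(\ell-1)$ degrees of freedom of~\cite{theocharous}.
For a single first-order chain, taking $(U,Y)=(X_{i-1},X_i)$ and $W$ constant
gives the mutual information theorem of~\cite{KS}, with $(m-1)^2$ degrees of
freedom.

\item
The $L^1$ rate of~\cite{KS} also follows. Since $\log(1+x)\leq x$, each
relative entropy in~(\ref{eq:four}) lies between $0$ and $\|h\|^2$. In the
notation of Appendix~\ref{app:main}, this gives
$$\EX\big|\hat I_n^{(k)}(\Xp\to\Yp)-I^{(k)}\big|
\leq\frac{\EX|S_n(f)|+2\,\EX\|\xi_n\|^2}{n}=O(1/\sqrt n).$$
\end{enumerate}

\appendix

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:expand}}
\label{app:expand}

For part~$(i)$, subtracting $Rf$ from the definition of $\clI(R)$ gives
\begin{equation}
\clI(R)-Rf=D(R\|P)-D(R_{UW}\|P_{UW})-D(R_{WY}\|P_{WY})+D(R_W\|P_W).
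\label{eq:four}
\end{equation}
For each of these four groups $C$ of coordinates, $R_C/P_C=1+\CE_Ch$, where
$\CE_Ch$ has mean zero and $|\CE_Ch|\leq\max|h|=O(\|h\|)$. Since
$(1+x)\log(1+x)=x+\frac12x^2+O(|x|^3)$ uniformly over $x\geq-1$,
$$D(R_C\|P_C)=P\big[(1+\CE_Ch)\log(1+\CE_Ch)\big]
=\tfrac12\|\CE_Ch\|^2+O(\|h\|^3).$$
Substitute this in~(\ref{eq:four}) and use
$\|\CE_Ch\|^2=\langle h,\CE_Ch\rangle$.

For part~$(ii)$, $\clI(P)=0$ means that $U$ and $Y$ are independent given $W$,
so $f=0$. It also follows that a function of $(W,Y)$ has the same conditional
mean given $(U,W)$ as given $W$. Thus $\CE_{UW}\CE_{WY}=\CE_W$, and by symmetry
$\CE_{WY}\CE_{UW}=\CE_W$. Hence
$$\Pi=(\Id-\CE_{UW})(\Id-\CE_{WY})$$
is a product of two commuting orthogonal projections. It is therefore an
orthogonal projection, and $\CE_{UW}\Pi=0$. Its rank equals its trace, and the
trace of $\CE_C$ is the number of possible values of $C$. Given $W=w$, the
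pair $(U,Y)$ has $m_w\ell_w$ possible values, so the rank is
$\sum_w(m_w\ell_w-m_w-\ell_w+1)=d$.
\qed

\subsection{Proof of Proposition~\ref{prop:clt}}
\label{app:clt}

If $Tv=v$, the chain cannot leave the set where $v$ is largest, so $v$ is
constant. The range of $\Id-T$ thus has codimension one and, as $PT=P$, it
consists of all functions of mean zero. Choose $v$ with $g-Pg=v-Tv$. Then
$$S_n(g)=M_n+v(Z_1)-v(Z_{n+1}),\qquad
M_n=\sum_{j=1}^n\eta_j,\qquad \eta_j=v(Z_{j+1})-Tv(Z_j).$$
Given $Z_1^j$, the bounded variable $\eta_j$ has mean zero and variance
$s(Z_j)$, where $s=T(v^2)-(Tv)^2$. So $\EX M_n^2=\sum_j\EX s(Z_j)=O(n)$, and
$\EX[S_n(g)^2]=O(n)$. This bound holds for every function. Applied to $s$, it
gives
\begin{equation}
\frac1n\sum_{j=1}^ns(Z_j)\to\tau:=Ps=\|v\|^2-\|Tv\|^2\qquad\mbox{in }L^2.
\label{eq:lln}
\end{equation}
Hence $\frac1n\VAR\,M_n\to\tau$. Since $S_n(g)-M_n$ is bounded,
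$\sigma^2(g)=\tau$. If $Tg=0$, then $Pg=PTg=0$ and we may take $v=g$, so
$\tau=\|g\|^2$.

Now fix $t\in\RL$. By Taylor's theorem, for large $n$ and uniformly in $j$ and
in the sample,
$$\phi_{n,j}:=\EX\big[e^{{\rm i}t\eta_j/\sqrt n}\,\big|\,Z_1^j\big]
=\exp\Big\{-\frac{t^2s(Z_j)}{2n}+O(n^{-3/2})\Big\}.$$
So $\Phi_n=\prod_{j=1}^n\phi_{n,j}^{-1}$ is uniformly bounded, and
by~(\ref{eq:lln}) it converges in probability to $e^{t^2\tau/2}$. Conditioning
successively on $Z_1^n,Z_1^{n-1},\ldots,Z_1$ gives
$\EX[e^{{\rm i}tM_n/\sqrt n}\Phi_n]=1$. Therefore
$$\big|e^{t^2\tau/2}\,\EX e^{{\rm i}tM_n/\sqrt n}-1\big|
\leq\EX\big|e^{t^2\tau/2}-\Phi_n\big|\to0.$$
By L\'evy's theorem $M_n/\sqrt n$, and with it $S_n(g)/\sqrt n$, converges in
law to $N(0,\tau)$.
\qed

\subsection{Proof of Proposition~\ref{prop:rate}}
\label{app:rate}

For $i>k$, the Markov property of $\Yp$ gives
$H(Y_i|Y_1^{i-1})=H(Y_i|W_i)$, and that of the pair process gives
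$H(Y_i|Y_1^{i-1},X_1^i)=H(Y_i|U_i,W_i)$. The difference is $I(U_i;Y_i|W_i)$.
It tends to $\clI(P)$, because the law of $Z_i$ tends to $P$ and $\clI$ is
continuous. The Ces\`aro averages have the same limit.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Put $\xi_n=\sqrt n\,(\hat P_n/P-1)$, so that
\begin{equation}
\langle\xi_n,g\rangle=S_n(g)/\sqrt n\qquad\mbox{for every }g:\Omega\to\RL.
\label{eq:dual}
\end{equation}
Applying Proposition~\ref{prop:clt} to the elements of an orthonormal basis
shows that $\EX\|\xi_n\|^2=O(1)$, so $\xi_n$ is bounded in probability.
Proposition~\ref{prop:expand}$(i)$, with $R=\hat P_n$ and $h=\xi_n/\sqrt n$,
now gives
\begin{equation}
n\big[\hat I_n^{(k)}(\Xp\to\Yp)-I^{(k)}\big]
=S_n(f)+\tfrac12\langle\xi_n,\Pi\xi_n\rangle+\epsilon_n,
\label{eq:key}
\end{equation}
where $\epsilon_n=O(\|\xi_n\|^3/\sqrt n)\to0$ in probability.

\subsubsection{Proof of $(i)$}

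Divide~(\ref{eq:key}) by $\sqrt n$. The last two terms tend to zero in
probability, and Proposition~\ref{prop:clt} with $g=f$ gives both the Gaussian
limit and~(\ref{eq:var}).
\qed

\subsubsection{Proof of $(ii)$}

By Proposition~\ref{prop:expand}$(ii)$, $f=0$ and $\Pi$ is the orthogonal
projection onto a subspace $V$ of dimension $d$. Thus~(\ref{eq:key}) reads
$$2n\hat I_n^{(k)}(\Xp\to\Yp)=\|\Pi\xi_n\|^2+2\epsilon_n.$$

Let $g\in V$, so that $\CE_{UW}g=0$. We claim that $Tg=0$. View a block as
$k+1$ consecutive $(X,Y)$ pairs. The chain moves from a block $z$ by keeping
its last $k$ pairs and appending a pair drawn from $Q$. Under $P$, likewise,
the final pair is drawn from $Q$ given the first $k$. So $Tg(z)$ is the
conditional mean of $g$ under $P$, given that the first $k$ pairs equal the
last $k$ pairs of $z$. The first $k$ pairs are a function of $(U,W)$, so this
mean is zero by the tower property.

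By~(\ref{eq:dual}) and Proposition~\ref{prop:clt}, it follows that
$$\langle\Pi\xi_n,g\rangle=\langle\xi_n,g\rangle\weakly N(0,\|g\|^2)
\qquad\mbox{for every }g\in V.$$
By the Cram\'er--Wold device, the coordinates of $\Pi\xi_n$ in an orthonormal
basis of $V$ converge jointly to $d$ independent standard normal variables.
Hence $\|\Pi\xi_n\|^2\weakly\chi^2(d)$. Finally, $P$ is positive, so $w$ takes
$\ell^k$ values, each with $m_w=m^{k+1}$ and $\ell_w=\ell$,
and~(\ref{eq:d}) gives $d=\ell^k(m^{k+1}-1)(\ell-1)$.
\qed

\end{document}
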